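\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ua}{\underline{a}}
\newcommand{\uc}{\underline{c}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uw}{\underline{w}}
\newcommand{\uz}{\underline{z}}
\newcommand{\uxi}{\underline{\xi}}
\newcommand{\ual}{\underline{\alpha}}
\newcommand{\ube}{\underline{\beta}}
\newcommand{\F}{\underline{F}}
\newcommand{\ve}{\varepsilon}
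\newcommand{\vp}{\varpi}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Pairs of quadrics over $\FF_q(t)$]{A short proof of Vishe's theorem on pairs of quadrics over $\FF_q(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vishe's asymptotic formula for the rational points on a smooth intersection of two quadrics in $\PP^{n-1}$ over $\FF_q(t)$, with $q$ odd and $n\geq 9$, is proved by the classical circle method. The minor arcs are handled by one inequality between ranks of bilinear forms, averaged along a simple random walk. A short separate proof of his two-dimensional Farey dissection is also given.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider $R$ quadratic forms in $n$ variables that cut out a smooth complete intersection over a global field. The circle method writes the number of their integral zeros of size at most $|P|$ as the integral of an exponential sum. The expected count has order $|P|^{n-2R}$, while the sum typically has size $|P|^{n/2}$. Thus $n\geq 4R+1$ is the natural limit for arguments that take absolute values on the minor arcs. We give an elementary argument of this kind which reaches the limit for $R=2$ over $\FF_q(t)$.

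We first recall what is known. Over $\QQ$, Birch \cite{Birch} obtained the asymptotic formula with a bound on $n$ quadratic in $R$, and Rydin Myerson \cite{RM} showed that $n\geq 9R$ is enough. For $R=2$, Munshi \cite{Munshi} treated $n\geq 11$. Li, Rydin Myerson and Vishe \cite{LRV} treated $n\geq 10$, and $n=9$ under the generalised Lindel\"of hypothesis. Very recently Kim and Yeon \cite{KY} reached $n\geq 4R+1$ over $\QQ$ for every $R$, using homogeneous dynamics.

Over $\FF_q(t)$, the analogue of Birch's theorem is due to Lee \cite{Lee}. Vishe \cite{Vishe} settled the case $R=2$, $n\geq 9$, by constructing a two-dimensional Farey dissection and performing a double Kloosterman refinement. His proof draws on Deligne's bounds, the Riemann hypothesis for Hecke $L$-functions and the determinant method. Glas \cite{Glas} later extended the dissection to rectangles.

\subsection{Main results}
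Let $K=\FF_q(t)$, $\cO=\FF_q[t]$ and $K_\infty=\FF_q((t^{-1}))$, with $|t|=q$, and put $\TT=\{x\in K_\infty:|x|<1\}$. Vectors carry the maximum norm. We reprove both theorems of \cite{Vishe}, keeping their numbering. Neither proof uses the other.

Call $\ua/r\in\TT^2$ \emph{reduced} if $\ua\in\cO^2$, $r\in\cO$ is monic and $\gcd(a_1,a_2,r)=1$. For such a point let
\[
D(\ua,r,Q)=\{\uxi\in\TT^2:|r\uxi-\ua|<q^{-Q/2}\}.
\]
Call $\uc\in\cO^2$ \emph{primitive} if its coordinates are coprime and the first non-zero one is monic. Let $L(d\uc)$ be the set of reduced $\ua/r$ for which $d\uc\cdot\ua/r$ is a polynomial coprime to $d$.

\begin{theorem}[Vishe]\label{thm:split}
For every $Q>0$,
\[
\TT^2=\bigsqcup_{\substack{r\ \mathrm{monic}\\ |r|\leq q^Q}}\
\bigsqcup_{\substack{d\mid r\ \mathrm{monic},\ \uc\ \mathrm{primitive}\\ |r|q^{-Q/2}\leq |d\uc|\leq |r|^{1/2}\\ |dc_2|<|r|^{1/2}}}\
\bigsqcup_{\substack{|\ua|<|r|,\ \gcd(\ua,r)=1\\ \ua/r\in L(d\uc)}}D(\ua,r,Q).
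\]
\end{theorem}

Our main concern is the counting theorem. Let $\F=(F_1,F_2)$ be a pair of quadratic forms in $\cO[x_1,\dots,x_n]$. Fix a non-zero $N\in\cO$, a vector $\bb\in\cO^n$ and any hypercube $\cB=\x_0+\delta\TT^n$, where $\x_0\in K_\infty^n$ and $\delta\in K_\infty^\times$. For non-zero $P\in\cO$ put
\[
N(P)=\#\{\x\in\cO^n:\ \x/P\in\cB,\ \x\equiv\bb\bmod N,\ \F(\x)=\underline 0\}.
\]

\begin{theorem}[Vishe]\label{thm:count}
Suppose that $q$ is odd, that $n\geq 9$, and that $F_1,F_2$ define a smooth complete intersection in $\PP^{n-1}_K$. Then there is a constant $C\geq 0$ such that
\[
N(P)=C|P|^{n-4}+O\bigl(|P|^{n-4-1/500}\bigr).
\]
One has $C>0$ provided that $\F$ has a zero in $\cB$ and, for each prime $\vp\mid N$, a zero in $\bb+N\cO_\vp^n$.
\end{theorem}

Here $\cO_\vp$ is the completion of $\cO$ at $\vp$. The local conditions are necessary, since without them $N(P)=0$ for all $P$. The first holds for every hypercube around a non-singular zero, which is the setting of \cite{Vishe}. The second is left implicit in the statement there. It does not follow from $\F(\bb)\equiv\underline 0\bmod N$, as one sees on replacing $\F$ by $N\F$.

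Let us describe the proof. The exponential sum runs over $n$-tuples of polynomials of degree less than $m$, where $q^m\asymp|P|$. Squaring bounds it by $q^{mn-\rho_m(\ual)/2}$, where $\rho_m(\ual)$ is the rank of a bilinear form over $\FF_q$. The essential estimate is
\begin{equation}\label{eq:goal}
\int_{\TT^2}q^{-s\rho_m(\ual)}\,d\ual\ll q^{-(4-\ve)m}
\qquad\text{for some }s<1/2.
\end{equation}
To prove it we reveal the digits of $\ual$ one block at a time. Each new block changes only a corner of a suitable submatrix. Two different choices of this corner cannot both add little to the rank, unless their difference has small rank (Lemma \ref{lem:corner}). Averaging over the shape of the submatrix with binomial weights makes these increments telescope.

Much of this plan has precedents. Kim and Yeon \cite{KY} also treat the minor arcs by a fractional moment together with a small pointwise saving. They too obtain the moment by iterating a mean value inequality with a long fixed step, following Eskin, Margulis and Mozes \cite{EMM}. Comparing two frequencies through their difference is the idea of Rydin Myerson's repulsion principle \cite{RM}, and digit-by-digit arguments of this kind go back to Massey \cite{Massey}. Ranks of Hankel matrices are used for exponential sums in \cite{Cherly,Y}. The lattice in Section \ref{sec:split} appears in \cite{LRV}, and in Cheung's study of best approximations \cite{Cheung}.

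What we believe to be new is the proof of \eqref{eq:goal}. The corresponding part of \cite{KY} passes through Siegel theta series and heights of symplectic lattices. It needs uniform sublevel and mean value estimates in exterior powers, and a Margulis inequality to combine the different heights. Here these are replaced by Lemma \ref{lem:corner}, a random walk and one area estimate in the plane (Lemma \ref{lem:area}). We make no claim about $\QQ$ or about $R>2$. Beyond orthogonality of characters, we quote only the Smith normal form, the Nullstellensatz, the non-archimedean inverse function theorem and Chevalley's theorem.

\section{Auxiliary results for $\FF_q(t)$}

\subsection{Notation}
Pairs are underlined and $n$-vectors are bold. Haar measure on $K_\infty$ is normalised by $\meas\TT=1$. Let $\res x$ be the coefficient of $t^{-1}$ in $x\in K_\infty$. Fix a non-trivial additive character $\chi$ of $\FF_q$, and put $\psi(x)=\chi(\res x)$. For $j\in\ZZ$ and $y\in K_\infty$ we have the orthogonality relation
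\begin{equation}\label{eq:orth}
\int_{|z|<q^j}\psi(zy)\,dz=
\begin{cases}q^j&\text{if }|y|<q^{-j},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For $j\geq 0$ let $V_j=\{\x\in\cO^n:|\x|<q^j\}$, a space of dimension $nj$ over $\FF_q$. Bilinear forms are $\FF_q$-bilinear with values in $\FF_q$, and the rank of such a form is the codimension of its kernel. Implied constants may depend on $q,\F,N,\bb,\cB$, and on $s,\ve$ where these occur.

\subsection{Bilinear forms}
We begin with Weyl differencing.

\begin{lemma}\label{lem:weyl}
Let $q$ be odd, and let $G$ be a finite $\FF_q$-vector space or $\TT^n$. Let $\phi(x)=\frac12B(x,x)+l(x)+c$, where $B$ is a continuous symmetric bilinear form on $G$, $l$ is a continuous linear form and $c\in\FF_q$. Then the mean of $\chi(\phi)$ over $G$ has modulus at most $q^{-(\rank B)/2}$.
\end{lemma}

\begin{proof}
The squared modulus is the mean over $x,y\in G$ of
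\[
\chi(\phi(x+y)-\phi(x))=\chi(\phi(y)-c)\,\chi(B(x,y)).
\]
The mean over $x$ vanishes unless $y$ lies in the kernel of $B$.
\end{proof}

The next inequality drives the whole minor arc argument.

\begin{lemma}\label{lem:corner}
Let $U_0\subset U$ and $W_0\subset W$ be finite-dimensional vector spaces. Let $B,B'$ be bilinear forms on $U\times W$ that agree on $U_0\times W$ and on $U\times W_0$. Then
\[
\rank(B-B')\leq\bigl(\rank B-\rank B|_{U_0\times W}\bigr)+\bigl(\rank B'-\rank B'|_{U\times W_0}\bigr).
\]
\end{lemma}

\begin{proof}
Let $U_1$ be the sum of $U_0$ and the left kernel of $B$. Let $W_1$ be the sum of $W_0$ and the right kernel of $B'$. The two brackets are the codimensions of $U_1$ and $W_1$. Since $B-B'$ vanishes on $U_1\times W_1$, its rank is at most their sum.
\end{proof}

\begin{lemma}\label{lem:minors}
Let $M$ be an $n\times n$ matrix over $K_\infty$, and let $\lambda$ be the rank of the form $\res(\x\cdot M\y)$ on $\TT^n\times\TT^n$. Then $q^\lambda$ is the largest absolute value of a minor of $M$, the empty minor $1$ included.
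\end{lemma}

\begin{proof}
Both quantities are unchanged when $M$ is multiplied on either side by an element of $\mathrm{GL}_n(\FF_q[[t^{-1}]])$. By the Smith normal form we may take $M$ diagonal, with entries $d_i$. The kernel is $\{\y\in\TT^n:|M\y|<1\}$, which has index $\prod_i\max\{1,|d_i|\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:split}}\label{sec:split}

We show that the dissection assigns to each point its approximation of least denominator. For reduced $\ua/r$, let $\mu(\ua/r)$ be the least norm of a non-zero vector $r'\ua-r\ua'$ with $r'\in\cO$ and $\ua'\in\cO^2$.

\begin{lemma}\label{lem:line}
For each reduced $\ua/r$ there is exactly one pair $(d,\uc)$, with $d$ monic and $\uc$ primitive, such that $\ua/r\in L(d\uc)$, $|dc_1|\leq|r|^{1/2}$ and $|dc_2|<|r|^{1/2}$. It satisfies $d\mid r$ and $|d\uc|=\mu(\ua/r)$.
\end{lemma}

\begin{proof}
The lattice $\Lambda=\{\uv\in\cO^2:r\mid\uv\cdot\ua\}$ contains $\cO(-a_2,a_1)+r\cO^2$. Both have index $|r|$ in $\cO^2$, so they are equal. Hence $\mu(\ua/r)$ is the least norm of a non-zero vector of $\Lambda$, and $r$ divides the determinant of any two vectors of $\Lambda$. The condition $\ua/r\in L(d\uc)$ says that $d$ is the denominator of $\uc\cdot\ua/r$. It therefore implies $d\mid r$, and is equivalent to $d\uc$ generating $\Lambda\cap K\uc$.

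The box $|v_1|\leq|r|^{1/2}$, $|v_2|<|r|^{1/2}$ is a subgroup of $\cO^2$ of order $q|r|$, so it contains a non-zero vector of $\Lambda$. The determinant of two such vectors has absolute value less than $|r|$, and so vanishes. Thus they all lie on one line $K\uc$, and the generator $d\uc$ of $\Lambda\cap K\uc$ gives the unique pair required. Any $\uw\in\Lambda$ off this line has $|\uw|\geq|r|/|d\uc|\geq|d\uc|$, whence $|d\uc|=\mu(\ua/r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Put $\eta=q^{-Q/2}<1$, and call a reduced $\ua/r$ \emph{admissible} if $\mu(\ua/r)\geq\eta|r|$. This forces $|r|\leq q^Q$, because $\mu(\ua/r)\leq|r|^{1/2}$. By Lemma \ref{lem:line}, we must show that each $\uxi\in\TT^2$ lies in $D(\ua,r,Q)$ for exactly one admissible $\ua/r$. We use the identity
\begin{equation}\label{eq:id}
r'\ua-r\ua'=r(r'\uxi-\ua')-r'(r\uxi-\ua).
\end{equation}
Suppose that $\uxi\in D(\ua,r,Q)\cap D(\ua',r',Q)$, with $\ua/r\neq\ua'/r'$ and $|r'|\leq|r|$. Then \eqref{eq:id} gives $0<|r'\ua-r\ua'|<\eta|r|$, so $\ua/r$ is not admissible. This proves uniqueness.

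For existence, take $r$ monic of least degree with $|r\uxi-\ua|<\eta$ for some $\ua\in\cO^2$. There is such an $r$, since only finitely many $\FF_q$-linear conditions are imposed on it. Then $|\ua|<|r|$, and $\ua/r$ is reduced by minimality. If it were not admissible, we would have $0<|r'\ua-r\ua'|<\eta|r|$ for some $(r',\ua')$. Subtracting a multiple of $(r,\ua)$, we may assume $|r'|<|r|$, and $r'\neq0$ since $\eta<1$. Now \eqref{eq:id} gives $|r'\uxi-\ua'|<\eta$, contradicting minimality.
\end{proof}

\section{Background on the pencil of quadrics}

From now on the hypotheses of Theorem \ref{thm:count} are in force. Smoothness means that $\nabla F_1$ and $\nabla F_2$ are linearly independent at every non-trivial zero of $\F$ over $\overline K$. Let $M_i$ be $N^2$ times the Hessian matrix of $F_i$, so that $\x\cdot M_i\x=2F_i(N\x)$. Put
\[
M_{\uz}=z_1M_1+z_2M_2,\qquad B_{\uz}(\x,\y)=\res(\x\cdot M_{\uz}\y).
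\]
For $\uz\in K_\infty^2$, let $\lambda(\uz)$ be the rank of $B_{\uz}$ on $\TT^n\times\TT^n$. The first lemma is classical; see \cite{Reid}.

\begin{lemma}\label{lem:pencil}
For non-zero $\uz\in\overline K^2$ the matrix $M_{\uz}$ has rank at least $n-1$. The binary form $\det M_{\uz}$ is not identically zero.
\end{lemma}

\begin{proof}
Complete $\uz$ to a basis $\uz,\uw$. If $M_{\uz}\x=\mathbf 0$ with $\x\neq\mathbf 0$, then $\x\cdot M_{\uw}\x\neq0$, since otherwise $\x$ is a singular zero of $\F$. A quadratic form in two or more variables over $\overline K$ has a non-trivial zero, so $\dim\ker M_{\uz}\leq1$. If the kernel is spanned by $\x\neq\mathbf 0$, the adjugate of $M_{\uz}$ is $(cx_ix_j)_{i,j}$ with $c\neq0$. The derivative of $\det(M_{\uz}+uM_{\uw})$ at $u=0$ is then $c\,\x\cdot M_{\uw}\x\neq0$.
\end{proof}

Replacing $F_1$ by $F_1+cF_2$ with $c\in\cO$ does not change $N(P)$. We therefore assume that $\det M_1\neq0$.

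\begin{lemma}\label{lem:local}
We have $q^{\lambda(\uz)}\gg\max\{1,|\uz|\}^{n-1}$ for $\uz\in K_\infty^2$. If $\ua/r$ is reduced, then $M_{\ua}\y\equiv\mathbf 0\bmod r$ has $O(|r|)$ solutions $\y$ modulo $r$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pencil} and the Nullstellensatz, there are $e\geq n-1$ and a non-zero $\Delta\in\cO$ with the following property. Both $\Delta z_1^e$ and $\Delta z_2^e$ are combinations of the minors of $M_{\uz}$ of order $n-1$, whose coefficients are forms over $\cO$ of degree $e-n+1$. So one of these minors is $\gg|\uz|^{n-1}$ in absolute value, and Lemma \ref{lem:minors} gives the first claim.

For the second, we may assume $r\neq1$. Let $d_1\mid\dots\mid d_n$ be the invariant factors of $M_{\ua}$. The number of solutions is $\prod_i|\gcd(d_i,r)|$. Now $d_1\cdots d_{n-1}$ divides every minor of order $n-1$, and hence divides $\Delta\gcd(a_1,a_2)^e$. Since $r$ is coprime to $\gcd(a_1,a_2)$, the product $\prod_{i<n}\gcd(d_i,r)$ divides $\Delta$. So there are at most $|\Delta r|$ solutions.
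\end{proof}

The threshold $n\geq9$ enters the minor arcs through the inequality
\begin{equation}\label{eq:theta}
\theta:=\frac1n+\frac1{n-1}\leq\frac{17}{72}<\frac14.
\end{equation}

\begin{lemma}\label{lem:area}
For $u\geq0$ we have $\meas\{\uz\in K_\infty^2:\lambda(\uz)\leq u\}\ll q^{\theta u}$.
\end{lemma}

\begin{proof}
On this set $|z_2|\ll q^{u/(n-1)}$ by Lemma \ref{lem:local}, and $|\det M_{\uz}|\leq q^u$ by Lemma \ref{lem:minors}. For fixed $z_2$, the determinant is a polynomial in $z_1$ of degree $n$ with leading coefficient $\det M_1$. Hence $z_1$ is within $O(q^{u/n})$ of one of its $n$ roots in $\overline{K_\infty}$. This confines $z_1$ to a set of measure $O(q^{u/n})$.
\end{proof}

\section{Setting up the circle method}

\subsection{The exponential sum}
We may assume that $|P|$ is large. Define $m$ by $q^m=|P\delta/N|$. By \eqref{eq:orth},
\[
N(P)=\int_{\TT^2}S(\ual)\,d\ual,\qquad
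S(\ual)=\sum_{\substack{\x\in\cO^n\cap P\cB\\ \x\equiv\bb\bmod N}}\psi(\ual\cdot\F(\x)).
\]
The sum runs over a translate of $NV_m$. Let $\rho_m(\ual)$ be the rank of $B_{\ual}$ on $V_m\times V_m$. Lemma \ref{lem:weyl} gives
\begin{equation}\label{eq:weyl}
S(\ual)\ll|P|^nq^{-\rho_m(\ual)/2}.
\end{equation}

Put $Y=\lfloor\frac13\deg P\rfloor$. Let $\mathfrak M\subset\TT^2$ be the union of the balls $|\ual-\ua/r|<q^Y|P|^{-2}$, taken over reduced $\ua/r$ with $|r|\leq q^Y$. Their centres are at least $q^{-2Y}$ apart, so the balls are disjoint.

\subsection{The main term}
The treatment of the major arcs is the standard one.

\begin{lemma}\label{lem:major}
We have $\int_{\mathfrak M}S(\ual)\,d\ual=C|P|^{n-4}+O(|P|^{n-4-1/3})$ with $C\geq0$. Under the local conditions of Theorem \ref{thm:count}, $C>0$.
\end{lemma}

\begin{proof}
Set
\[
A(\ua/r)=|r|^{-n}\sum_{\y\bmod r}\psi\Bigl(\frac{\ua\cdot\F(\bb+N\y)}{r}\Bigr),\qquad
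I(\uz)=\int_{\cB}\psi(\uz\cdot\F(\x))\,d\x.
\]
Let $|r|\leq q^Y$ and $|\uz|<q^Y$. Both $|rN/P|$ and $|\uz||rN/P|$ are $O(|P|^{-1/3})$. So for large $P$ the function $w(\x)=1_{\cB}(\x)\psi(\uz\cdot\F(\x))$ is constant on cosets of $(rN/P)\TT^n$. As $\x$ runs over a residue class modulo $rN$, the points $\x/P$ represent each such coset once. The sum of $w(\x/P)$ over the class is therefore $|P/(rN)|^nI(\uz)$. It follows that $S(\ua/r+\uz/P^2)=|P/N|^nA(\ua/r)I(\uz)$, and so
\[
\int_{\mathfrak M}S(\ual)\,d\ual=\frac{|P|^{n-4}}{|N|^n}\sum_{\substack{\ua/r\ \mathrm{reduced}\\ |r|\leq q^Y}}A(\ua/r)\int_{|\uz|<q^Y}I(\uz)\,d\uz.
\]
Apply Lemma \ref{lem:weyl} to $B_{\ua/r}$ on $(\cO/r\cO)^n$ and to $B_{\delta^2\uz/N^2}$ on $\TT^n$. By Lemma \ref{lem:local} and $n\geq9$,
\[
A(\ua/r)\ll|r|^{-4},\qquad I(\uz)\ll\max\{1,|\uz|\}^{-4}.
\]
At most $q^{3j}$ reduced points have $|r|=q^j$. Hence the completed sum $\mathfrak S$ and integral $\mathfrak I$ converge absolutely, with tails $O(q^{-Y})$. This gives the formula, with $C=|N|^{-n}\mathfrak S\mathfrak I$.

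By the Chinese remainder theorem, $\mathfrak S$ is an absolutely convergent product $\prod_\vp\sigma_\vp$. Orthogonality gives
\begin{align*}
\sigma_\vp&=\lim_{j\to\infty}|\vp|^{j(2-n)}\#\{\y\bmod\vp^j:\F(\bb+N\y)\equiv\underline0\bmod\vp^j\},\\
\mathfrak I&=\lim_{j\to\infty}q^{2j}\meas\{\x\in\cB:|\F(\x)|<q^{-j}\}.
\end{align*}
Thus $C\geq0$. Near a non-trivial zero of $\F$, smoothness and the inverse function theorem make $F_1,F_2$ part of a system of local coordinates, which scales Haar measure by a constant. So $\sigma_\vp>0$ if $\bb+N\cO_\vp^n$ contains a non-trivial zero, and $\mathfrak I>0$ if $\cB$ does.

Under the local conditions each of these open sets contains a zero, since for $\vp\nmid N$ we may take the origin. If that zero is the origin, we replace it by a small multiple of a non-trivial zero in $K^n$. To find one, note that on $V_j$ the equation $\F(\x)=\underline0$ is a system of $4j+O(1)$ quadratic forms over $\FF_q$ in $nj\geq9j$ variables. For large $j$ the number of variables exceeds the sum of the degrees, so Chevalley's theorem provides a non-trivial solution.
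\end{proof}

\section{Bounds for the rank}

\subsection{A pointwise bound}
Any fixed positive multiple of $Y$ would serve in the following form of Weyl's inequality.

\begin{lemma}\label{lem:point}
If $\ual\in\TT^2\setminus\mathfrak M$, then $\rho_m(\ual)\geq Y/2-O(1)$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_m(\ual)$; we may assume that $\rho<m$. Since $M_1,M_2$ are linearly independent, we can fix two entries $\gamma_1,\gamma_2$ of $M_{\ual}$ that are independent linear forms in $\ual$, with coefficients in $\cO$.

The form $\res(\gamma_ixx')$, on polynomials $x,x'$ of degree less than $m$, is a restriction of $B_{\ual}$. Its kernel therefore has dimension at least $m-\rho$. So the kernel contains some $r_i\neq0$ of degree at most $\rho$, and some $x\neq0$ of degree at least $m-\rho-1$. Membership of the kernel means that $|\gamma_ir_i-a_i|<q^{-m}$ and $|\gamma_ix-y|<q^{-m}$ for some $a_i,y\in\cO$. Then $|r_iy-a_ix|<1$, so $a_i/r_i=y/x$ and
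\[
|\gamma_i-a_i/r_i|<q^{-m}|x|^{-1}\leq q^{\rho+1-2m}.
\]
Solving for $\ual$, we find it within $O(q^\rho|P|^{-2})$ of a rational point with denominator of size $O(q^{2\rho})$. If $Y/2-\rho$ exceeds a suitable constant, this places $\ual$ in $\mathfrak M$.
\end{proof}

\subsection{A two-point inequality}
Let $T\geq1$ be an integer, the length of a block of digits. Let $q^h$ be the largest absolute value of an entry of $M_1$ or $M_2$, and put $\cU_\ell=t^{-h-\ell T}\TT^2$ for $\ell\geq0$. For $i,j\in\ZZ$ define
\[
\tau_{\ual}(i,j)=
\begin{cases}
\text{the rank of $B_{\ual}$ on $V_{iT}\times V_{jT}$}&\text{if }\min\{i,j\}\geq0,\\
nT\min\{i,j\}&\text{if }\min\{i,j\}\leq0.
\end{cases}
\]
The two cases agree where they overlap. The second is a convention that spares us boundary terms. If $i,j\geq0$ and $\ube\in\cU_{i+j}$, then $B_{\ube}$ vanishes on $V_{iT}\times V_{jT}$, since $|\x\cdot M_{\ube}\y|<q^{-1}$ there. Hence, whenever $i+j\geq0$, the number $\tau_{\ual}(i,j)$ depends only on $\ual$ modulo $\cU_{i+j}$.

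\begin{lemma}\label{lem:two}
Let $i+j=\ell\geq1$ and $\ual-\ual'\in\cU_{\ell-1}$. Then
\[
\lambda\bigl(t^{\ell T}(\ual-\ual')\bigr)\leq\tau_{\ual}(i,j)+\tau_{\ual'}(i,j)-\tau_{\ual}(i-1,j)-\tau_{\ual}(i,j-1).
\]
\end{lemma}

\begin{proof}
Put $\uz=t^{\ell T}(\ual-\ual')$. The entries of $M_{\uz}$ have absolute value less than $q^T$. So the kernel of $B_{\uz}$ on $\TT^n$ contains $t^{-T}\TT^n$, and in particular $\lambda(\uz)\leq nT$. If $\min\{i,j\}\leq0$, the right-hand side is at least $nT$ and we are done.

Let $i,j\geq1$. Both $t^{-iT}V_{iT}$ and $t^{-jT}V_{jT}$ map onto $\TT^n/t^{-T}\TT^n$, and
\[
(B_{\ual}-B_{\ual'})(\x,\y)=B_{\uz}(t^{-iT}\x,t^{-jT}\y).
\]
Hence $B_{\ual}-B_{\ual'}$ has rank $\lambda(\uz)$ on $V_{iT}\times V_{jT}$. It vanishes on $V_{(i-1)T}\times V_{jT}$ and on $V_{iT}\times V_{(j-1)T}$. Now apply Lemma \ref{lem:corner}, noting that $\tau_{\ual'}(i,j-1)=\tau_{\ual}(i,j-1)$.
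\end{proof}

\subsection{The mean value}
We can now prove \eqref{eq:goal}.

\begin{lemma}\label{lem:mean}
For any $s>2\theta$ and $\ve>0$,
\[
\int_{\TT^2}q^{-s\rho_m(\ual)}\,d\ual\ll q^{-(4-\ve)m}.
\]
\end{lemma}

\begin{proof}
Until $T$ is chosen at the end, no constant will depend on it. Put $k=\lfloor m/T\rfloor$. Start a random walk at $(i_{2k},j_{2k})=(k,k)$. Pass from $(i_\ell,j_\ell)$ to $(i_{\ell-1},j_{\ell-1})$ by subtracting $1$ from one of the two coordinates, chosen by an independent fair coin. Thus $i_\ell+j_\ell=\ell$. For $0\leq\ell\leq2k$ let
\[
f_\ell(\ual)=\EE\,\tau_{\ual}(i_\ell,j_\ell),
\]
which is constant on cosets of $\cU_\ell$. We have $j_0=-i_0$, and $i_0$ has mean $0$ and variance $k/2$. So at the two ends of the walk,
\begin{equation}\label{eq:ends}
f_{2k}=\rho_{kT}\leq\rho_m,\qquad f_0=-nT\,\EE|i_0|\geq-nT\sqrt k.
\end{equation}

Fix $1\leq\ell\leq2k$ and a coset $\cC\subset\TT^2$ of $\cU_{\ell-1}$, and write $g=f_\ell-f_{\ell-1}$. By the definition of the walk,
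\[
\EE\bigl(\tau_{\ual}(i_\ell-1,j_\ell)+\tau_{\ual}(i_\ell,j_\ell-1)\bigr)=2f_{\ell-1}(\ual).
\]
Since $f_{\ell-1}$ is constant on $\cC$, taking expectations in Lemma \ref{lem:two} gives
\[
\lambda\bigl(t^{\ell T}(\ual-\ual')\bigr)\leq g(\ual)+g(\ual')\qquad(\ual,\ual'\in\cC).
\]
The case $\ual=\ual'$ shows that $g\geq0$. Moreover, for $u\geq0$ the set $\{\ual\in\cC:g(\ual)\leq u\}$ lies in a translate of $t^{-\ell T}\{\uz:\lambda(\uz)\leq2u\}$. By Lemma \ref{lem:area} its measure is $O(q^{2\theta u-2\ell T})$. Splitting $\cC$ according to $u-1\leq g<u$ and using $s>2\theta$, we get
\[
\int_{\cC}q^{-sg(\ual)}\,d\ual\ll\sum_{u=1}^\infty q^{-s(u-1)}q^{2\theta u-2\ell T}\ll q^{-2\ell T}\ll q^{-2T}\meas\cC.
\]
Multiply by the constant value of $q^{-sf_{\ell-1}}$ on $\cC$ and sum over the cosets. This yields
\[
\int_{\TT^2}q^{-sf_\ell(\ual)}\,d\ual\leq\kappa\,q^{-2T}\int_{\TT^2}q^{-sf_{\ell-1}(\ual)}\,d\ual,
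\]
where $\kappa$ is independent of $T$, $k$ and $\ell$. Iterating and using \eqref{eq:ends}, we obtain
\[
\int_{\TT^2}q^{-s\rho_m(\ual)}\,d\ual\leq\kappa^{2k}q^{-4kT+snT\sqrt k}.
\]
Finally fix $T$ so large that $\kappa^2\leq q^{\ve T/2}$. The right-hand side is then at most $q^{-4m+\ve m/2+O(\sqrt m)}$, which proves the lemma.
\end{proof}

\section{The minor arcs and proof of Theorem \ref{thm:count}}

Take $s=\frac{35}{72}=\frac12-\frac1{72}$, so that $s>2\theta$ by \eqref{eq:theta}. Recall that $q^m\asymp|P|$ and $q^Y\asymp|P|^{1/3}$. By \eqref{eq:weyl} and Lemmas \ref{lem:point} and \ref{lem:mean},
\[
\int_{\TT^2\setminus\mathfrak M}|S(\ual)|\,d\ual
\ll|P|^nq^{-Y/144}\int_{\TT^2}q^{-s\rho_m(\ual)}\,d\ual
\ll|P|^{n-4-1/432+\ve}.
\]
For small $\ve$ this is $O(|P|^{n-4-1/500})$. Together with Lemma \ref{lem:major}, this proves Theorem \ref{thm:count}. \qed

\end{document}
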